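# Sobolev spaces on Hellinger–Kantorovich and Wasserstein spaces over an arbitrary metric space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dello Schiavo and Sodini proved that the Hellinger–Kantorovich space over a Riemannian manifold is universally infinitesimally Hilbertian, and identified the Cheeger energy of Vershik's measure on it. We remove all smoothness assumptions on the base. Over any complete separable metric space $X$, cylinder functions are dense in $q$-energy for every $q\in[1,\infty)$ and every reference measure. The Hellinger–Kantorovich space over $X$ is universally infinitesimally Hilbertian if and only if $X$ is. The same holds for the Wasserstein space, which confirms an expectation of Núñez-Zimbrón, Pasqualetto and Soultanis for Alexandrov spaces. Finally, we compute the Cheeger energy of Vershik's measure over any metric probability space, and show that it is quadratic exactly when that of the base is.

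## 1. Introduction

### 1.1. Terminology

All metric spaces are complete and separable. A *reference measure* is a Borel measure that is finite on bounded sets. We write $\mathrm{Lip}_b$ for the bounded Lipschitz functions, $\mathrm{Lip}_{bs}$ for those with bounded support, and
$$\operatorname{lip}u(y)=\inf_{r>0}\mathrm{Lip}(u;B(y,r)).$$
For a reference measure $\mathfrak m$ and $q\in[1,\infty)$, the Cheeger energy of $u\in L^q(\mathfrak m)$ is
$$\mathrm{Ch}_q(u)=\inf\Big\{\liminf_n\int(\operatorname{lip}u_n)^q\,d\mathfrak m:\ u_n\in \mathrm{Lip}_{bs},\ u_n\to u\text{ in }L^q(\mathfrak m)\Big\}.$$
If $\mathfrak m$ is finite, one may use $\mathrm{Lip}_b$ instead. For $q=1$ this is the total variation.

Put $\mathrm{Ch}=\mathrm{Ch}_2$ and $H^{1,2}=\{\mathrm{Ch}<\infty\}$. A metric measure space is *infinitesimally Hilbertian* (IH) if $\mathrm{Ch}$ is a quadratic form. A metric space is *universally infinitesimally Hilbertian* (UIH) if it is IH for every reference measure.

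For a metric space $(X,d)$, let $\mathcal M(X)$ be the space of finite non-negative Borel measures with the Hellinger–Kantorovich distance $\mathsf{HK}$. Let $(\mathcal P_2(X),W_2)$ be the Wasserstein space. Put $\mathcal B_R=\{\mu\in\mathcal M(X):\mu X\le R\}$.

### 1.2. Previous results

Let $M$ be a complete Riemannian manifold. Dello Schiavo and Sodini [DS1, Theorems 1.1 and 1.2, Corollary 4.17] proved the following.

1. $\mathcal M(M)$ is UIH. Smooth cylinder functions are dense in $2$-energy for every $\mathcal Q$ with $\int e^{-t\mu M}d\mathcal Q(\mu)<\infty$ for all $t>0$.
2. Let $\nu\in\mathcal P_2(M)$ have a smooth positive density, and let $\mathcal L_{\theta,\nu}$ be Vershik's multiplicative Lebesgue measure. Its Cheeger energy is the closure of the canonical form on cylinder functions. This is a conservative, quasi-regular, strongly local Dirichlet form, recurrent exactly when $\theta\le1$.

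Fornasier and Sodini [FS] observe that the density and Hilbertianity results extend to a Hilbert base. The sequel [DS2] proves essential self-adjointness of the generator on closed manifolds of dimension at least two, a question we do not treat.

The Wasserstein space is known to be UIH over Riemannian manifolds and Hilbert spaces [FSS], and over compact Alexandrov spaces of non-negative curvature [NPS]. In the introduction of [NPS], the authors expect this to hold over every compact Alexandrov space, and leave the question open. Density in energy of cylinder functions on Wasserstein spaces over an arbitrary base is due to Sodini [So] for $q>1$; see [PS] for $q=1$.

### 1.3. New results

Fix any metric space $(X,d)$. Call $\mathscr F\subset\mathrm{Lip}_b(X)$ *admissible* if:

- $\Theta(f_1,\dots,f_k)\in\mathscr F$ whenever $f_i\in\mathscr F$ and $\Theta\in C^\infty(\mathbb R^k)$;
- for all $y\in X$ and $T>0$, the function $d(\cdot,y)\wedge T$ is a uniform limit of $1$-Lipschitz elements of $\mathscr F$.

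The classes $\mathrm{Lip}_b(X)$ and $\mathbb R+\mathrm{Lip}_{bs}(X)$ are admissible. So is $\mathbb R+C_c^\infty(M)$, by the usual smoothing of Lipschitz functions. Fix an admissible $\mathscr F$.

Write $f^\star(\mu)=\int f\,d\mu$. A *cylinder function* is a function $u=F\circ\mathbf f^\star$ on $\mathcal M(X)$, with $\mathbf f\in\mathscr F^k$ and $F\in C^\infty(\mathbb R^k)$. Its first variation is
$$u'_\mu(x)=\partial_s|_{s=0^+}u(\mu+s\delta_x)=c_\mu\cdot\mathbf f(x),\qquad c_\mu=\nabla F(\mathbf f^\star(\mu)).$$
Let $\mathscr C$ be the space of cylinder functions vanishing outside some $\mathcal B_R$. For $\mathscr F=\mathbb R+C_c^\infty(M)$, this is the class defined in [DS1, §1.2].

We treat two settings together.

- **(HK)** $(Y,d_Y)=(\mathcal M(X),\mathsf{HK})$, $\kappa=4$, and $\mathcal Q$ is any reference measure on $Y$.
- **(W)** $(Y,d_Y)=(\mathcal P_2(X),W_2)$, $\kappa=0$, and $\mathcal Q$ is any finite measure on $Y$.

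Set
$$\|f\|_\mu^2=\int\big((\operatorname{lip}f)^2+\kappa f^2\big)d\mu,\qquad |\nabla u|(\mu)=\|u'_\mu\|_\mu .$$

**Theorem A (density).**

(i) In setting (HK), let $u\in\mathrm{Lip}_{bs}(Y)$. There are $u_n\in\mathscr C$, vanishing outside a common $\mathcal B_R$ and with $u_n$ and $|\nabla u_n|$ uniformly bounded, such that for **every** $\mu\in Y$
$$u_n(\mu)\to u(\mu),\qquad \limsup_n|\nabla u_n|(\mu)\le\operatorname{lip}u(\mu).$$

(ii) In either setting, let $q\in[1,\infty)$ and $\mathrm{Ch}_q(u)<\infty$. There are $u_n\in\mathscr C$ with $u_n\to u$ in $L^q(\mathcal Q)$ and
$$\lim_n\int|\nabla u_n|^q\,d\mathcal Q=\lim_n\int(\operatorname{lip}u_n)^q\,d\mathcal Q=\mathrm{Ch}_q(u).$$

The novelty of Theorem A lies in setting (HK). Even on manifolds, it removes the moment condition of [DS1] and covers all exponents, including BV.

Say that a reference measure $m$ on $X$ *dominates* $\mathcal Q$ if for every $R$ there is $C_R$ with
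$$\int_{\mathcal B_R}\mu(A)\,d\mathcal Q(\mu)\le C_R\,m(A)\qquad\text{for all Borel }A\subset X.\tag{1.1}$$

**Theorem B (Hilbertianity).**

(i) In either setting, suppose that $m$ dominates $\mathcal Q$ and $(X,d,m)$ is IH. Then $(Y,d_Y,\mathcal Q)$ is IH, and $\mathscr C$ is norm dense in $H^{1,2}(Y,d_Y,\mathcal Q)$.

(ii) For every metric space $X$,
$$X\text{ is UIH}\iff(\mathcal M(X),\mathsf{HK})\text{ is UIH}\iff(\mathcal P_2(X),W_2)\text{ is UIH}.$$

Alexandrov spaces and $\mathrm{RCD}(K,N)$ spaces with $N<\infty$ are UIH [NPS]. So are locally CAT spaces [DGPS] and sub-Riemannian manifolds [LLP]. Hence $\mathcal M(X)$ and $\mathcal P_2(X)$ are UIH over all these bases, which settles the question in [NPS]. Part (ii) can also be iterated, for instance to $\mathcal P_2(\mathcal P_2(X))$. Part (i) applies to $\mathrm{RCD}(K,\infty)$ spaces, for which UIH is left open in [NPS].

Now let $\nu$ be any Borel probability measure on $X$, and let $\theta>0$. Let $\mathcal G$ be the law of $\sum_i s_i\delta_{x_i}$, where $\{(s_i,x_i)\}$ is a Poisson process on $(0,\infty)\times X$ with intensity $\theta s^{-1}e^{-s}ds\,d\nu(x)$. Vershik's measure [TVY] is
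$$d\mathcal L(\mu)=d\mathcal L_{\theta,\nu}(\mu)=e^{\mu X}d\mathcal G(\mu).$$

**Theorem C (Vershik's measure).** Consider $(\mathcal M(X),\mathsf{HK},\mathcal L)$.

(i) The minimal relaxed slope of every $u\in\mathscr C$ satisfies
$$|Du|^2(\mu)=\int_X\big(|Du'_\mu|_\nu^2+4(u'_\mu)^2\big)\,d\mu\qquad\text{for $\mathcal L$-a.e. }\mu .$$
Here $|D\cdot|_\nu$ is the minimal relaxed slope on $(X,d,\nu)$, in the jointly measurable version constructed in §5.

(ii) The space is IH if and only if $(X,d,\nu)$ is IH.

(iii) In that case, $\mathrm{Ch}$ is a conservative, quasi-regular, strongly local Dirichlet form with core $\mathscr C$, properly associated with a diffusion on $\mathcal M(X)$. It is recurrent if $\theta\le1$. If $\theta>1$, it is transient and
$$\mathrm{Ch}(u)\ge(\theta-1)^2\int\frac{u(\mu)^2}{\mu X}\,d\mathcal L(\mu).\tag{1.2}$$

For a smooth positive density on $M$, one has $|Df|_\nu=|\nabla f|$ for smooth $f$. Thus the identification and the properties of the form in [DS1, Theorem 1.2] are a special case.

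**Method and credit.** Reducing density to the approximation of distance functions by dual potentials is the strategy of [FSS] and [DS1]. Those papers rely on the regularity of optimal potentials in $\mathbb R^d$. We instead use a finitely supported target, the soft maximum familiar from entropic transport, and the inequality (3.4), which holds on every metric space. Section 4 is in the spirit of [DGP] and [P]. Hilbertianity comes from placing a quadratic form between $\mathrm{Ch}(u)$ and $\int|\nabla u|^2d\mathcal Q$; the latter need not be quadratic on a non-smooth base. The use of the Mecke formula in §6 follows [DS1].

## 2. Preliminaries

### 2.1. Quoted results

We use the following facts about Sobolev spaces. For (S1)–(S3), see [AGS] and [GP].

**(S1)** Each $u\in H^{1,2}$ has a minimal relaxed slope $|Du|$, with $\mathrm{Ch}(u)=\int|Du|^2d\mathfrak m$. There are $u_n\in\mathrm{Lip}_{bs}$ with $u_n\to u$ and $\operatorname{lip}u_n\to|Du|$ in $L^2$.

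**(S2)** Almost everywhere, $|D(u+v)|\le|Du|+|Dv|$ and $|D(\lambda u)|=|\lambda||Du|$. Also $|Du|\le\operatorname{lip}u$ for $u\in\mathrm{Lip}_{bs}$, and for $u\in\mathrm{Lip}_b$ if $\mathfrak m$ is finite. If $u_n\to u$ and $G_n\to G$ in $L^2$ with $|Du_n|\le G_n$, then $|Du|\le G$.

**(S3)** On an IH space, $|D(u+v)|^2+|D(u-v)|^2=2|Du|^2+2|Dv|^2$ a.e.

**(S4)** If $\mathfrak m$ is concentrated on a closed subset, $\mathrm{Ch}$ is the same whether computed in the subset or in the whole space [DGP].

**(S5)** A metric space that is IH for every finite measure is UIH [DS1, Proposition 2.16].

**(S6)** On an IH space, $\mathrm{Ch}$ is a quasi-regular strongly local Dirichlet form; see [DSu, Proposition 3.21] and the proof of [Sa, Theorem 4.1]. It is therefore properly associated with a diffusion [MR, Chapters IV–V].

The following facts are from [LMS, §§6–7].

**(H1)** With $s=2\sin\big(\tfrac12(d(x_0,x_1)\wedge\pi)\big)$,
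$$\mathsf{HK}^2(\mu_0,\mu_1)=\min_\alpha\int\big((r_1-r_0)^2+r_0r_1s^2\big)\,d\alpha .$$
The minimum is over finite measures $\alpha$ on $(X\times[0,\infty))^2$ with $(x_i)_\sharp(r_i^2\alpha)=\mu_i$ for $i=0,1$.

**(H2)** $\mathsf{HK}$ is a complete separable metric inducing weak convergence, and $\mathsf{HK}^2(\mu,0)=\mu X$. In particular, finitely supported measures are dense and the sets $\mathcal B_R$ are closed balls.

**(H3)** $\mathsf{HK}^2(\mu,\sigma)=\sup\{\int(1-a)\,d\mu+\int(1-b)\,d\sigma\}$. The supremum is over bounded Borel $a,b:X\to(0,\infty)$ with $a(x)b(y)\ge\cos^2(d(x,y)\wedge\frac\pi2)$.

**(H4)** Let $\mathsf{HK}_{d/\lambda}$ be the distance built from $d/\lambda$. Then $\lambda\,\mathsf{HK}_{d/\lambda}\uparrow W_2$ on $\mathcal P_2(X)$ as $\lambda\uparrow\infty$.

### 2.2. Elementary tools

The map $g\mapsto\operatorname{lip}g(x)$ is a seminorm. If $\Theta$ is $C^1$ and $\mathbf g$ is locally Lipschitz, the mean value theorem gives
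$$\operatorname{lip}(\Theta\circ\mathbf g)(x)=\operatorname{lip}(c\cdot\mathbf g)(x),\qquad c=\nabla\Theta(\mathbf g(x)).\tag{2.1}$$
A smooth function of finitely many cylinder functions is a cylinder function. Since $\|\cdot\|_\mu$ is a seminorm,
$$|\nabla(\Theta(u_1,\dots,u_n))|\le\sum_i|\partial_i\Theta(u_1,\dots,u_n)|\,|\nabla u_i|.\tag{2.2}$$
The function $|\nabla u|$ is Borel, because $\operatorname{lip}(c\cdot\mathbf f)(x)$ is Borel in $x$ and continuous in $c$.

For $t\in\mathbb R^N$ and $\eta>0$, define the soft maximum and its weights by
$$S_\eta(t)=\frac\eta N\log\Big(\frac1N\sum_je^{Nt_j/\eta}\Big),\qquad w_j=\partial_jS_\eta(t).$$
Then $w$ is a probability vector, and
$$\min_jt_j\le S_\eta(t)\le\sum_jw_jt_j\le\max_jt_j\le S_\eta(t)+\eta.\tag{2.3}$$
The second inequality holds because $S_\eta$ is convex and $S_\eta(0)=0$. The others are immediate.

**Lemma 2.1** (cf. [FSS]). Let $E$ be a quadratic form on a vector space $V$ of square-integrable functions, with $\mathrm{Ch}\le E$ on $V$. Suppose each $u\in H^{1,2}$ is the $L^2$-limit of some $u_n\in V$ with $E(u_n)\to\mathrm{Ch}(u)$. Then the space is IH.

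*Proof.* Lower semicontinuity gives $\mathrm{Ch}(u+v)+\mathrm{Ch}(u-v)\le2\mathrm{Ch}(u)+2\mathrm{Ch}(v)$. Applying this to $(u+v)/2$ and $(u-v)/2$ gives the reverse inequality. ∎

**Lemma 2.2.** In either setting, if $f\in\mathrm{Lip}_b(X)$, then $f^\star$ is Lipschitz on each $Y\cap\mathcal B_R$, and $\operatorname{lip}f^\star(\mu)\le\|f\|_\mu$. Consequently $\operatorname{lip}u\le|\nabla u|$ for every cylinder function $u$. Moreover, $\mathscr C\subset\mathrm{Lip}_{bs}(Y)$ in (HK), and $\mathscr C\subset\mathrm{Lip}_b(Y)$ in (W).

*Proof.* For $\varepsilon\in(0,1)$, put $\ell_\varepsilon(x)=\inf_{r>\varepsilon}\mathrm{Lip}(f;B(x,r))$. This function is bounded and upper semicontinuous, and it decreases to $\operatorname{lip}f$ as $\varepsilon\downarrow0$.

With $s$ as in (H1), let $\Delta=|f(x_1)-f(x_0)|/s$, and let $\Delta=0$ on the diagonal. Then $\Delta$ is bounded. Distinguishing the cases $d\le\varepsilon$ and $d>\varepsilon$ gives
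$$\Delta^2\le k_\varepsilon^2\,\ell_\varepsilon(x_0)\ell_\varepsilon(x_1)+C_\varepsilon s^2,\qquad k_\varepsilon=\frac{\varepsilon}{2\sin(\varepsilon/2)}.$$

In (HK), integrate the identity
$$r_1^2f(x_1)-r_0^2f(x_0)=(r_1-r_0)\big(r_0f(x_0)+r_1f(x_1)\big)+r_0r_1\big(f(x_1)-f(x_0)\big)$$
against an optimal $\alpha$. For $\mu_0\ne\mu_1$, Cauchy–Schwarz yields
$$\frac{|f^\star(\mu_1)-f^\star(\mu_0)|^2}{d_Y(\mu_0,\mu_1)^2}\le\int\Big[\big(r_0f(x_0)+r_1f(x_1)\big)^2+r_0r_1\Delta^2\Big]d\alpha.$$
Hence
$$\frac{|f^\star(\mu_1)-f^\star(\mu_0)|^2}{d_Y(\mu_0,\mu_1)^2}\le\frac12\sum_{i=0}^1\int\big(k_\varepsilon^2\ell_\varepsilon^2+\kappa f^2\big)d\mu_i+C_\varepsilon\,d_Y(\mu_0,\mu_1)^2.\tag{2.4}$$
In particular, $f^\star$ is Lipschitz on $\mathcal B_R$.

In (W), $f^\star$ is $\mathrm{Lip}(f)$-Lipschitz. Inequality (2.4) holds with $\kappa=0$, by the same computation with an optimal coupling, $r_0=r_1=1$, and $s\le d$.

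Let $\mu_0,\mu_1\to\mu$ in (2.4), use the portmanteau theorem, and then let $\varepsilon\downarrow0$. This gives $\operatorname{lip}f^\star(\mu)\le\|f\|_\mu$. The bound for cylinder functions follows from (2.1).

Finally, suppose $u\in\mathscr C$ vanishes outside $\mathcal B_R$, with $R\ge1$. It is bounded and Lipschitz on $Y\cap\mathcal B_{4R}$. In (W) this set is all of $Y$. In (HK), its complement has distance at least $\sqrt R$ from $\mathcal B_R$. So $u$ is globally Lipschitz in both cases. ∎

## 3. Approximating distance functions

**Proposition 3.1.** In setting (HK), let $\sigma\in\mathcal M(X)$ and $R,\varepsilon>0$. There is a cylinder function $h$ such that
$$|h-\mathsf{HK}(\cdot,\sigma)|\le\varepsilon\quad\text{and}\quad|\nabla h|\le1\qquad\text{on }\mathcal B_R.$$

*Proof.* By (H2), we may assume $\sigma=\sum_{j=1}^N\sigma_j\delta_{y_j}$, with $N\ge1$, $\sigma_j>0$ and distinct $y_j$. Write $H=\mathsf{HK}(\cdot,\sigma)$. Throughout the proof, $\mu\in\mathcal B_R$.

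*Step 1: a finite-dimensional dual problem.* Put $z_j^0=\cos^2(d(\cdot,y_j)\wedge\frac\pi2)$. We claim that
$$H(\mu)^2=\sup_{b\in(0,\infty)^N}\Phi_b^0(\mu),\qquad \Phi^0_b(\mu)=\int\Big(1-\max_j\frac{z^0_j}{b_j}\Big)d\mu+\sum_j\sigma_j(1-b_j).\tag{3.1}$$
The inequality $\le$ follows from (H3), by taking $b_j=b(y_j)$. For $\ge$, note that the integrand in (H1) equals $r_0^2+r_1^2-2r_0r_1\cos(d\wedge\pi)$. Where $r_1>0$, the point $x_1$ is $\alpha$-a.e. one of the $y_j$, and
$$2r_0r_1\cos(d(x_0,y_j)\wedge\pi)\le r_0^2\,z^0_j(x_0)/b_j+r_1^2\,b_j.$$
Integrating proves (3.1).

*Step 2: smoothing.* Fix $\eta\in(0,1)$ and let $P=[\eta,1/\eta]^N$. Choose $1$-Lipschitz $g_j\in\mathscr F$ within uniform distance $\eta^2$ of $d(\cdot,y_j)\wedge\frac\pi2$. Put $z_j=\cos^2g_j$. Then $|z_j-z_j^0|\le\eta^2$. Since $\operatorname{lip}z_j\le2|\cos g_j\sin g_j|$,
$$\tfrac14(\operatorname{lip}z_j)^2+z_j^2\le z_j.\tag{3.2}$$
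For $b\in P$, define
$$a_b=S_\eta\Big(\frac{z_1}{b_1},\dots,\frac{z_N}{b_N}\Big)\in\mathscr F,\qquad \Phi_b(\mu)=\int(1-a_b)\,d\mu+\sum_j\sigma_j(1-b_j),$$
and let $\Phi^*=\max_{b\in P}\Phi_b$.

If $b'$ is the coordinatewise projection of $b\in(0,\infty)^N$ onto $P$, then $b_j'\le b_j+\eta$ and $1/b_j'\le1/b_j+\eta$. Hence $\Phi^0_{b'}\ge\Phi^0_b-(R+\sigma X)\eta$. For $b\in P$, (2.3) gives $|a_b-\max_jz_j^0/b_j|\le2\eta$. Therefore
$$|\Phi^*-H^2|\le(3R+\sigma X)\eta.\tag{3.3}$$

*Step 3: the key inequality.* We claim that for every $b\in P$,
$$\tfrac14|\nabla\Phi_b|^2\le\Phi_b+\sum_j(1-b_j)\,\partial_{b_j}\Phi_b+R\eta.\tag{3.4}$$
Let $w_j(x)$ be the weights of the soft maximum $a_b(x)$. By (2.3),
$$0\le a_b\le\sum_j\frac{w_jz_j}{b_j}\le a_b+\eta.$$
Using (2.1), Jensen's inequality and (3.2), we get
$$\tfrac14(\operatorname{lip}a_b)^2+a_b^2\le\sum_jw_j\frac{\frac14(\operatorname{lip}z_j)^2+z_j^2}{b_j^2}\le\sum_j\frac{w_jz_j}{b_j^2}.$$
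Add the inequality $1-2a_b\le1-a_b+\eta-\sum_jw_jz_j/b_j$. The result is
$$\tfrac14(\operatorname{lip}a_b)^2+(1-a_b)^2\le1-a_b+\eta+\sum_j(1-b_j)\frac{w_jz_j}{b_j^2}.$$
Now integrate against $\mu$. The left side gives $\frac14|\nabla\Phi_b|^2(\mu)$. Since $\int w_jz_jb_j^{-2}\,d\mu=\partial_{b_j}\Phi_b(\mu)+\sigma_j$, we obtain (3.4).

*Step 4: near-maximizers have controlled gradient.* The function $(z,b)\mapsto S_\eta((z_j/b_j)_j)$ is smooth near the compact set $[0,1]^N\times P$. So the first and second $b$-derivatives of $\Phi_b(\mu)$ are bounded on $P\times\mathcal B_R$.

The set $P$ is convex and contains $\mathbf 1=(1,\dots,1)$. By Taylor's formula there is $K$, independent of $b$ and $\mu$, such that for $t\in(0,1]$
$$\Phi^*\ge\Phi_{b+t(\mathbf 1-b)}\ge\Phi_b+t\sum_j(1-b_j)\partial_{b_j}\Phi_b-Kt^2.$$
Fix $t\in(0,1]$ with $Kt\le\eta$. Then (3.4) gives
$$\tfrac14|\nabla\Phi_b|^2\le\Phi^*+\frac{\Phi^*-\Phi_b}{t}+(R+1)\eta.\tag{3.5}$$

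*Step 5: a second soft maximum.* Choose a finite net $b^1,\dots,b^n\in P$ so fine that $\max_i\Phi_{b^i}\ge\Phi^*-t\eta$ on $\mathcal B_R$. Consider the cylinder function $V=S_{t\eta}(\Phi_{b^1},\dots,\Phi_{b^n})$, with weights $\omega_i(\mu)$. By (2.3),
$$\Phi^*-2t\eta\le V\le\sum_i\omega_i\Phi_{b^i}\le\Phi^*.$$
By (2.2), Jensen's inequality and (3.5),
$$\tfrac14|\nabla V|^2\le\sum_i\omega_i\,\tfrac14|\nabla\Phi_{b^i}|^2\le\Phi^*+(R+3)\eta.$$
With $C=4R+\sigma X+3$, estimate (3.3) now gives
$$|V-H^2|\le C\eta,\qquad\tfrac14|\nabla V|^2\le H^2+C\eta.$$

Let $h=\Theta(V+2C\eta)$, where $\Theta\in C^\infty(\mathbb R)$ equals the square root on $[C\eta/2,\infty)$. On $\mathcal B_R$ we have $H^2+C\eta\le h^2\le H^2+3C\eta$. Hence $|h-H|\le\sqrt{3C\eta}$ and $|\nabla h|=|\nabla V|/(2h)\le1$. Take $\eta$ small. ∎

**Corollary 3.2.** In setting (W), let $\sigma\in Y$, let $E\subset Y$ be compact, and let $\varepsilon>0$. There is a cylinder function $h$ with $|h-W_2(\cdot,\sigma)|\le\varepsilon$ on $E$ and $|\nabla h|\le1$ on $Y$.

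*Proof.* By (H4) and Dini's theorem, choose $\lambda$ such that $\lambda\mathsf{HK}_{d/\lambda}(\cdot,\sigma)$ is within $\varepsilon/2$ of $W_2(\cdot,\sigma)$ on $E$.

The class $\mathscr F$ is also admissible for $d/\lambda$. Apply Proposition 3.1 to $(X,d/\lambda)$, with $R=1$ and error $\varepsilon/(2\lambda)$, to obtain $h_0$. Since $\operatorname{lip}_{d/\lambda}=\lambda\operatorname{lip}_d$, the function $h=\lambda h_0$ satisfies $\int(\operatorname{lip}_dh'_\mu)^2d\mu\le1$ on $Y$. It also has the required accuracy on $E$. ∎

## 4. Proof of Theorem A

**Lemma 4.1.** Let $E_1\subset E_2\subset\dots\subset Z\subset Y$. Suppose that for all $y\in Z$ and $n\ge1$ there is a cylinder function $h_{y,n}$ with
$$|h_{y,n}-d_Y(\cdot,y)|\le1/n\ \text{ on }E_n,\qquad|\nabla h_{y,n}|\le1\ \text{ on }Z.$$
Let $u:Y\to\mathbb R$ be bounded and $L$-Lipschitz. Then there are cylinder functions $v_n$ with $|v_n|\le\|u\|_\infty+1$ and $|\nabla v_n|\le3L+2$ on $Z$, such that
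$$v_n\to u\quad\text{and}\quad\limsup_n|\nabla v_n|\le\operatorname{lip}u\qquad\text{pointwise on }\textstyle\bigcup_nE_n.$$

*Proof.* Put $A=3L+2$ and $L_y(r)=\mathrm{Lip}(u;\overline B(y,r))$. Define
$$\psi_y(s)=L_y(\sqrt s)+(2L+2)(s\wedge1)\quad(s>0),\qquad\psi_y(s)=0\quad(s\le0).$$
Then $\psi_y$ is non-decreasing with values in $[0,A]$. Let $\phi_y(t)=\int_0^t\psi_y(s)\,ds$.

For $0<t\le1$, integrating the first term only over $[t^2,t]$ gives
$$\phi_y(t)\ge(t-t^2)L_y(t)+(L+1)t^2\ge tL_y(t)+t^2.$$
For $t\ge1$, we have $\phi_y(t)\ge(2L+2)(t-\frac12)\ge Lt+1$. Consequently, with $t=d_Y(x,y)$,
$$u(x)+(t\wedge1)^2\le u(y)+\phi_y(t)\le u(x)+(L+A)t.\tag{4.1}$$

Let $(y_i)$ be dense in $Z$. Let $\phi_{i,n}$ be the convolution of $\phi_{y_i}$ with a smooth probability density supported in $[-1/n,1/n]$. Then
$$|\phi_{i,n}-\phi_{y_i}|\le A/n,\qquad0\le\phi_{i,n}'(t)\le\psi_{y_i}(t+1/n).$$
Define
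$$v_{i,n}=u(y_i)+\phi_{i,n}(h_{y_i,n}),\qquad v_n=-S_{1/n}(-v_{1,n},\dots,-v_{n,n}).$$
By (2.2), $|\nabla v_{i,n}|\le A$ and $|\nabla v_n|\le A$ on $Z$.

Fix $x\in\bigcup_kE_k$, and take $n$ so large that $x\in E_n$. Put $d_i=d_Y(x,y_i)$, and let $w_{i,n}$ be the weights of the soft maximum at $x$. We have $|v_{i,n}(x)-u(y_i)-\phi_{y_i}(d_i)|\le2A/n$. So (2.3) and (4.1) give
$$u(x)+\sum_iw_{i,n}(d_i\wedge1)^2-\frac{2A}n\le v_n(x)\le u(x)+(L+A)\min_{i\le n}d_i+\frac{2A+1}n.$$
Thus $v_n(x)\to u(x)$, and $\sum_{i:\,d_i>r}w_{i,n}\to0$ for every $r>0$.

If $d_i\le r$ and $n\ge2/r$, then
$$|\nabla v_{i,n}|(x)\le\psi_{y_i}(2r)\le L_x(r+\sqrt{2r})+(4L+4)r.$$
Since $|\nabla v_n|(x)\le\sum_iw_{i,n}|\nabla v_{i,n}|(x)$, the last expression also bounds $\limsup_n|\nabla v_n|(x)$. It tends to $\operatorname{lip}u(x)$ as $r\downarrow0$.

Finally, compose $v_n$ with a smooth $1$-Lipschitz function that is the identity on $[-\|u\|_\infty,\|u\|_\infty]$ and is bounded by $\|u\|_\infty+1$. ∎

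*Proof of Theorem A(i).* Let $u$ vanish outside $\mathcal B_R$. By Proposition 3.1, Lemma 4.1 applies with $Z=E_n=\mathcal B_{R+2}$.

Take a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $[0,R+1]$ and to $0$ on $[R+2,\infty)$. Set $u_n(\mu)=\chi(\mu X)v_n(\mu)$. By (2.2),
$$|\nabla u_n|(\mu)\le\chi(\mu X)|\nabla v_n|(\mu)+2\sqrt{\mu X}\,|\chi'(\mu X)|\,|v_n(\mu)|.$$
Where $\chi'(\mu X)\neq0$, we have $v_n(\mu)\to u(\mu)=0$. All the assertions follow. ∎

*Proof of Theorem A(ii).* First let $u\in\mathrm{Lip}_{bs}(Y)$. In (HK), take the sequence from part (i). In (W), apply Lemma 4.1 and Corollary 3.2 with $Z=Y$ and increasing compact sets $E_n$ whose union has full measure. Multiplying by a cutoff in the total mass places these functions in $\mathscr C$ without changing them, or their gradients, on $Y$.

Dominated convergence and the reverse Fatou lemma give $u_n\to u$ in $L^q(\mathcal Q)$ and
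$$\limsup_n\int|\nabla u_n|^q\,d\mathcal Q\le\int(\operatorname{lip}u)^q\,d\mathcal Q.$$
For general $u$, the definition of $\mathrm{Ch}_q$ and a diagonal argument give $u_n\in\mathscr C$ with $u_n\to u$ in $L^q(\mathcal Q)$ and
$$\limsup_n\int|\nabla u_n|^q\,d\mathcal Q\le\mathrm{Ch}_q(u)\le\liminf_n\int(\operatorname{lip}u_n)^q\,d\mathcal Q.$$
Since $\operatorname{lip}u_n\le|\nabla u_n|$ by Lemma 2.2, both integrals converge to $\mathrm{Ch}_q(u)$. ∎

## 5. Proof of Theorem B(i)

Let $m$ dominate $\mathcal Q$. If $m$ is finite, $\mathscr F$ may be any admissible class. If $m$ is infinite, we work for now with $\mathscr F=\mathbb R+\mathrm{Lip}_{bs}(X)$ and set $|D(\lambda+f)|_m=|Df|_m$ for constants $\lambda$.

### 5.1. An intermediate energy

A typical $\mu$ may be singular with respect to $m$, so we must choose versions of $|Df|_m$ with care.

**Lemma 5.1.** For $\mathbf f\in\mathscr F^k$ there is a Borel function $p:X\times\mathbb R^k\to[0,\infty)$ such that:

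(a) for every $x$, $p(x,\cdot)$ is a seminorm and $p(x,c)\le\operatorname{lip}(c\cdot\mathbf f)(x)$;

(b) for every $\Theta\in C^\infty(\mathbb R^k)$, $|D(\Theta\circ\mathbf f)|_m(x)=p(x,\nabla\Theta(\mathbf f(x)))$ for $m$-a.e. $x$.

It is unique up to an $m$-null set of points $x$. If $(X,d,m)$ is IH, then $p(x,\cdot)^2$ is a quadratic form for $m$-a.e. $x$.

*Proof.* For $c\in\mathbb Q^k$, choose a Borel version $p(\cdot,c)$ of $|D(c\cdot\mathbf f)|_m$. By (S2), outside a single Borel null set, $p(x,\cdot)$ is a seminorm over $\mathbb Q$ bounded by $\operatorname{lip}(c\cdot\mathbf f)(x)\le C|c|$. Set $p=0$ on that null set and extend by continuity in $c$. This gives (a).

By (S2) and (2.1), for a.e. $x$ and all rational $c$,
$$\big||D(\Theta\circ\mathbf f)|_m(x)-p(x,c)\big|\le\operatorname{lip}(\Theta\circ\mathbf f-c\cdot\mathbf f)(x)\le C|\nabla\Theta(\mathbf f(x))-c|.$$
Letting $c\to\nabla\Theta(\mathbf f(x))$ proves (b). Uniqueness follows from (b) for rational linear $\Theta$. The last claim follows from (S3) for rational vectors, and continuity. ∎

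For $u=F\circ\mathbf f^\star\in\mathscr C$, define $|Du'_\mu|_m(x)=p(x,c_\mu)$, and set
$$G_u(\mu)^2=\int\big(p(x,c_\mu)^2+\kappa\,u'_\mu(x)^2\big)\,d\mu(x),\qquad\mathcal E(u)=\int G_u^2\,d\mathcal Q.$$

By (1.1), an $m$-null set is $\mu$-null for $\mathcal Q$-a.e. $\mu$. So, up to a $\mathcal Q$-null set, $G_u$ does not depend on the choice of $p$ and is unchanged when the list $\mathbf f$ is enlarged.

It is also independent of the representation of $u$. Indeed, two representations over a common list have $(c_\mu-\tilde c_\mu)\cdot\mathbf f\equiv0$, and then $p(x,c_\mu-\tilde c_\mu)=0$ by (a).

**Proposition 5.2.** For $u\in\mathscr C$, we have $|Du|\le G_u\le|\nabla u|$ $\mathcal Q$-a.e.

*Proof.* The second inequality is Lemma 5.1(a). For the first, let $u$ vanish outside $\mathcal B_R$, with $R\ge1$. Outside $\mathcal B_R$ we have $|Du|\le\operatorname{lip}u=0$.

Let $\chi:Y\to[0,1]$ be Lipschitz, equal to $1$ on $\mathcal B_{R+1}$ and to $0$ outside $\mathcal B_{R+2}$. Put
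$$N(\mu,c)^2=\int\big(p(x,c)^2+\kappa(c\cdot\mathbf f(x))^2\big)\,d\mu(x).$$
Fix $c\in\mathbb Q^k$ and let $g=c\cdot\mathbf f$. By (S1), there are $g_n\in\mathrm{Lip}_b(X)$ with $g_n-g\to0$ and $\operatorname{lip}g_n\to p(\cdot,c)$ in $L^2(m)$. For $\mu\in\mathcal B_{R+2}$,
$$|g_n^\star(\mu)-g^\star(\mu)|^2\le(R+2)\int|g_n-g|^2d\mu,$$
$$\big|\|g_n\|_\mu-N(\mu,c)\big|^2\le\int\big(|\operatorname{lip}g_n-p(\cdot,c)|^2+\kappa|g_n-g|^2\big)d\mu.$$
By (1.1), the $\mathcal Q$-integrals of both right sides over $\mathcal B_{R+2}$ tend to $0$.

Thus $\chi g_n^\star\to\chi g^\star$ in $L^2(\mathcal Q)$. By Lemma 2.2,
$$\operatorname{lip}(\chi g_n^\star)(\mu)\le\chi(\mu)\|g_n\|_\mu+|g_n^\star(\mu)|\operatorname{lip}\chi(\mu).$$
The right side converges in $L^2(\mathcal Q)$ to $\chi N(\cdot,c)+|g^\star|\operatorname{lip}\chi$. Hence (S2) gives $|D(\chi g^\star)|\le N(\cdot,c)$ a.e. on $\mathcal B_R$.

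Since $\chi=1$ near $\mathcal B_R$, for a.e. $\mu\in\mathcal B_R$ and all rational $c$ simultaneously we get
$$|Du|(\mu)\le N(\mu,c)+\operatorname{lip}\big(u-\chi\,(c\cdot\mathbf f)^\star\big)(\mu)\le N(\mu,c)+\|(c_\mu-c)\cdot\mathbf f\|_\mu.$$
Letting $c\to c_\mu$ gives $|Du|(\mu)\le N(\mu,c_\mu)=G_u(\mu)$. ∎

### 5.2. Conclusion

Suppose $(X,d,m)$ is IH. Any two elements of $\mathscr C$ can be written over the same list $\mathbf f$, and $c_\mu$ depends linearly on $F$. So Lemma 5.1 shows that $\mathcal E$ is a quadratic form on $\mathscr C$.

By Proposition 5.2,
$$\mathrm{Ch}(u)\le\mathcal E(u)\le\int|\nabla u|^2d\mathcal Q\qquad(u\in\mathscr C).$$
Hence $\mathcal E(u_n)\to\mathrm{Ch}(u)$ along the sequences of Theorem A(ii). By Lemma 2.1, $(Y,d_Y,\mathcal Q)$ is IH.

This conclusion does not involve $\mathscr F$. For any admissible class, Theorem A(ii) gives $u_n\in\mathscr C$ with $u_n\to u$ in $L^2$ and $\mathrm{Ch}(u_n)\to\mathrm{Ch}(u)$. In the Hilbert space $H^{1,2}$, this gives weak convergence and convergence of norms, hence strong convergence. ∎

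## 6. Proof of Theorem C

We use two standard formulas.

First, under $\mathcal G$ the total mass has the Gamma$(\theta)$ law and is independent of the normalized measure [TVY]. Call the law of the latter $\mathcal D$. For Borel $v\ge0$,
$$\int v\,d\mathcal L=\frac1{\Gamma(\theta)}\int\!\!\int_0^\infty v(t\xi)\,t^{\theta-1}dt\,d\mathcal D(\xi).\tag{6.1}$$
In particular, $0<\mathcal L(\mathcal B_R)<\infty$ for every $R>0$.

Second, for Borel $J\ge0$, the Mecke formula for Poisson processes [LP, Theorem 4.1], applied to $s\,e^{\mu X}J(\mu,x)$, gives
$$\int\!\!\int_XJ(\mu,x)\,d\mu(x)\,d\mathcal L(\mu)=\theta\int\!\!\int_X\!\int_0^\infty J(\mu+s\delta_x,x)\,ds\,d\nu(x)\,d\mathcal L(\mu).\tag{6.2}$$
It follows that $\int_{\mathcal B_R}\mu(A)\,d\mathcal L\le\theta R\,\mathcal L(\mathcal B_R)\,\nu(A)$. So $\nu$ dominates $\mathcal L$, and §5 applies with $m=\nu$ and $\mathcal Q=\mathcal L$. Write $\mathrm{Ch}_\nu$ for the Cheeger energy of $(X,d,\nu)$.

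### Proof of (i)

For $u=F\circ\mathbf f^\star\in\mathscr C$, put
$$U(\mu,s,x)=u(\mu+s\delta_x)=F(\mathbf f^\star(\mu)+s\mathbf f(x)).$$
Then $\partial_sU=u'_{\mu+s\delta_x}(x)$. For each fixed $(\mu,s)$, Lemma 5.1(b) gives
$$|DU(\mu,s,\cdot)|_\nu(x)=s\,p(x,c_{\mu+s\delta_x})\qquad\text{for $\nu$-a.e. }x.$$
Therefore (6.2) yields
$$\mathcal E(u)=\theta\int\!\!\int_0^\infty\frac{\mathrm{Ch}_\nu(U(\mu,s,\cdot))}{s^2}\,ds\,d\mathcal L+4\theta\int\!\!\int_X\!\int_0^\infty|\partial_sU|^2\,ds\,d\nu\,d\mathcal L.\tag{6.3}$$

We claim that $\mathcal E(u)\le\liminf_n\mathcal E(u_n)$ whenever $u_n,u\in\mathscr C$ and $u_n\to u$ in $L^2(\mathcal L)$.

Pass to a subsequence that realizes the lower limit and converges $\mathcal L$-a.e. Apply (6.2) to the indicator of the exceptional set. This shows that $U_n\to U$ for $\mathcal L\otimes ds\otimes\nu$-a.e. $(\mu,s,x)$.

For a.e. $(\mu,s)$, we then have $U_n(\mu,s,\cdot)\to U(\mu,s,\cdot)$ $\nu$-a.e. Truncation at $\pm\|u\|_\infty$ turns this into $L^2(\nu)$-convergence and does not increase $\mathrm{Ch}_\nu$. Hence
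$$\mathrm{Ch}_\nu(U(\mu,s,\cdot))\le\liminf_n\mathrm{Ch}_\nu(U_n(\mu,s,\cdot)).$$

Likewise, for a.e. $(\mu,x)$ we have $U_n(\mu,\cdot,x)\to U(\mu,\cdot,x)$ a.e. Along any subsequence with $\int|\partial_sU_n|^2ds$ bounded, these functions are equicontinuous. So they converge locally uniformly, and their derivatives converge weakly in $L^2$. Hence
$$\int_0^\infty|\partial_sU|^2ds\le\liminf_n\int_0^\infty|\partial_sU_n|^2ds.$$
Fatou's lemma in (6.3) proves the claim.

Given $u\in\mathscr C$, take $u_n$ from Theorem A(ii). The claim and Proposition 5.2 give
$$\int G_u^2\,d\mathcal L\le\liminf_n\mathcal E(u_n)\le\lim_n\int|\nabla u_n|^2d\mathcal L=\int|Du|^2d\mathcal L.$$
Since $|Du|\le G_u$, equality holds a.e. ∎

### Proof of (ii)

If $(X,d,\nu)$ is IH, apply Theorem B(i).

Conversely, suppose that $\mathrm{Ch}$ is quadratic on $\mathcal M(X)$, and take $\mathscr F=\mathrm{Lip}_b(X)$. Fix $\chi\in C_c^\infty(\mathbb R;[0,1])$ equal to $1$ near $0$. For $f\in\mathscr F$, put $u_f(\mu)=\chi(\mu X)f^\star(\mu)$. Its first variation is
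$$(u_f)'_\mu=\chi(\mu X)f+\chi'(\mu X)f^\star(\mu),$$
and the second term is constant in $x$. So part (i) and (6.2) give
$$\mathrm{Ch}(u_f)=c_\chi\,\mathrm{Ch}_\nu(f)+4\int\!\!\int\big((u_f)'_\mu\big)^2d\mu\,d\mathcal L,$$
where
$$c_\chi=\theta\int\!\!\int_0^\infty\chi(\mu X+s)^2ds\,d\mathcal L\in(0,\infty).$$
Both $\mathrm{Ch}(u_f)$ and the double integral of $((u_f)'_\mu)^2$ are quadratic in $f$. Thus $\mathrm{Ch}_\nu$ is quadratic on $\mathrm{Lip}_b(X)$. By (S1) and Lemma 2.1, $(X,d,\nu)$ is IH. ∎

### Proof of (iii)

By Theorem B(i), $\mathscr C$ is a core, and by part (i), $\mathrm{Ch}=\mathcal E$ on it. Quasi-regularity, strong locality and the associated diffusion come from (S6). We write $\mathcal E(\cdot,\cdot)$ for the bilinear form of $\mathrm{Ch}$, and keep $\chi$ as above.

*Conservativeness.* By [FOT, Theorem 1.6.6], it suffices to find $u_n\in H^{1,2}$ with $0\le u_n\le1$, $u_n\to1$ a.e., and $\mathcal E(u_n,v)\to0$ for every $v\in H^{1,2}\cap L^1$.

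Let $u(\mu)=\varphi(\mu X)$ with $\varphi\in C_c^\infty(\mathbb R)$, and let $v\in\mathscr C$. The first variation of $u$ is constant in $x$, and $\partial_t[v(t\xi)]=\int v'_{t\xi}\,d\xi$. So (6.1) and integration by parts give
$$\begin{aligned}\mathcal E(u,v)&=\frac4{\Gamma(\theta)}\int\!\!\int_0^\infty t^\theta\varphi'(t)\,\partial_t[v(t\xi)]\,dt\,d\mathcal D(\xi)\\&=-4\int\big(\mu X\,\varphi''(\mu X)+\theta\varphi'(\mu X)\big)\,v(\mu)\,d\mathcal L(\mu).\end{aligned}$$
By density, the last expression equals $\mathcal E(u,v)$ for all $v\in H^{1,2}$. For $u_n(\mu)=\chi(\mu X/n)$, we get $|\mathcal E(u_n,v)|\le C\|v\|_{L^1}/n$, as required.

*Recurrence for $\theta\le1$.* By [FOT, Theorem 1.6.3], it suffices to find $u_n\in H^{1,2}$ with $u_n\to1$ a.e. and $\mathrm{Ch}(u_n)\to0$.

Take $u_n(\mu)=\varphi_n(\mu X)$, with $\varphi_n(t)=\chi(n^{-1}\log(1+t))$. Since $t^\theta\le1+t$,
$$\mathrm{Ch}(u_n)=\frac4{\Gamma(\theta)}\int_0^\infty t^\theta\varphi_n'(t)^2dt\le\frac4{n\,\Gamma(\theta)}\int_0^\infty\chi'(s)^2ds\longrightarrow0.$$

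*Transience for $\theta>1$.* For $g\in C_c^1([0,\infty))$, we have $(\theta-1)\int t^{\theta-2}g^2dt=-2\int t^{\theta-1}gg'dt$. By Cauchy–Schwarz,
$$(\theta-1)^2\int_0^\infty t^{\theta-2}g^2dt\le4\int_0^\infty t^\theta(g')^2dt.$$
Apply this to $g(t)=v(t\xi)$ with $v\in\mathscr C$. By Jensen's inequality,
$$4t\,g'(t)^2\le4\int(v'_{t\xi})^2d(t\xi)\le G_v(t\xi)^2.$$
Integrating in $\xi$ and using (6.1) gives (1.2) on $\mathscr C$. Density and Fatou's lemma extend it to $H^{1,2}$.

Finally, (1.2) and Cauchy–Schwarz give $\int|v|\,e^{-\mu X}d\mathcal L\le C\,\mathrm{Ch}(v)^{1/2}$. The weight $e^{-\mu X}$ is bounded, integrable and strictly positive, so the form is transient [FOT, §1.5]. ∎

## 7. Proof of Theorem B(ii)

Suppose $X$ is UIH, and let $\mathcal Q$ be as in (HK) or (W). The measures $m_k=\int_{\mathcal B_k}\mu\,d\mathcal Q(\mu)$ are finite. Hence
$$m=\sum_{k\ge1}\frac{2^{-k}}{1+m_k(X)}\,m_k$$
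is a finite measure dominating $\mathcal Q$. By Theorem B(i), $(Y,d_Y,\mathcal Q)$ is IH. Thus $\mathcal M(X)$ is UIH, and so is $\mathcal P_2(X)$ by (S5).

If $\mathcal M(X)$ is UIH, Theorem C(ii) shows that $(X,d,\nu)$ is IH for every probability measure $\nu$. By scaling and (S5), $X$ is UIH.

If $\mathcal P_2(X)$ is UIH, then so is $X$ by (S4), because $x\mapsto\delta_x$ is an isometry onto a closed subset. ∎

## References

[AGS] L. Ambrosio, N. Gigli, G. Savaré, *Density of Lipschitz functions and equivalence of weak gradients in metric measure spaces*, Rev. Mat. Iberoam. 29 (2013).

[DGP] S. Di Marino, N. Gigli, A. Pratelli, *Global Lipschitz extension preserving local constants*, Rend. Lincei Mat. Appl. 31 (2020).

[DGPS] S. Di Marino, N. Gigli, E. Pasqualetto, E. Soultanis, *Infinitesimal Hilbertianity of locally CAT(κ)-spaces*, J. Geom. Anal. 31 (2021).

[DS1] L. Dello Schiavo, G. E. Sodini, *The Hellinger–Kantorovich metric measure geometry on spaces of measures*, arXiv:2503.07802.

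[DS2] L. Dello Schiavo, G. E. Sodini, *Essential self-adjointness for the generators of the Vershik and Gamma diffusions*, arXiv:2612.13250.

[DSu] L. Dello Schiavo, K. Suzuki, *Rademacher-type theorems and Sobolev-to-Lipschitz properties for strongly local Dirichlet spaces*, J. Funct. Anal. 281 (2021).

[FOT] M. Fukushima, Y. Oshima, M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed., de Gruyter, 2011.

[FS] M. Fornasier, G. E. Sodini, *Approximation in metric Sobolev spaces: a general framework*, arXiv:2606.23282.

[FSS] M. Fornasier, G. Savaré, G. E. Sodini, *Density of subalgebras of Lipschitz functions in metric Sobolev spaces and applications to Wasserstein Sobolev spaces*, J. Funct. Anal. 285 (2023).

[GP] N. Gigli, E. Pasqualetto, *Lectures on Nonsmooth Differential Geometry*, Springer, 2020.

[LLP] E. Le Donne, D. Lučić, E. Pasqualetto, *Universal infinitesimal Hilbertianity of sub-Riemannian manifolds*, Potential Anal. 59 (2023).

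[LMS] M. Liero, A. Mielke, G. Savaré, *Optimal entropy-transport problems and a new Hellinger–Kantorovich distance between positive measures*, Invent. Math. 211 (2018).

[LP] G. Last, M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.

[MR] Z.-M. Ma, M. Röckner, *Introduction to the Theory of (Non-Symmetric) Dirichlet Forms*, Springer, 1992.

[NPS] J. Núñez-Zimbrón, E. Pasqualetto, E. Soultanis, *Spaces with Riemannian curvature bounds are universally infinitesimally Hilbertian*, arXiv:2508.05483.

[P] E. Pasqualetto, *Smooth approximations preserving asymptotic Lipschitz bounds*, arXiv:2409.01772.

[PS] E. Pasqualetto, G. E. Sodini, *Functions of bounded variation and Lipschitz algebras in metric measure spaces*, arXiv:2503.21664.

[Sa] G. Savaré, *Self-improvement of the Bakry–Émery condition and Wasserstein contraction of the heat flow in RCD(K,∞) metric measure spaces*, Discrete Contin. Dyn. Syst. 34 (2014).

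[So] G. E. Sodini, *The general class of Wasserstein Sobolev spaces: density of cylinder functions, reflexivity, uniform convexity and Clarkson's inequalities*, arXiv:2212.10955.

[TVY] N. Tsilevich, A. Vershik, M. Yor, *An infinite-dimensional analogue of the Lebesgue measure and distinguished properties of the gamma process*, J. Funct. Anal. 185 (2001).
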